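\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OEE}{\mathcal{O}_E}
\newcommand{\Amv}{A_{\mathrm{mv},E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rep}{\mathrm{Rep}}
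\newcommand{\Mod}{\mathrm{Mod}^{\text{\'et}}_{\varphi_q,\OK^{\times}}(\Amv)}
\newcommand{\lau}[1]{\{\!\{#1\}\!\}}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\title{Multivariable $(\varphi_q,\OK^{\times})$-modules for an arbitrary $p$-adic field and the image of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any finite extension of $\qp$, of degree $d$, and let $E$ be a finite extension of $K$. We define a completed localization $\Amv$ of the Iwasawa algebra $\OEE\pow{\OK}$. We construct an exact, fully faithful tensor functor from the representations of the $d$-fold fibre product of $\gal(\overline K/K)$ over its unramified quotient to the \'etale $(\varphi_q,\OK^{\times})$-modules over $\Amv$. Its image is stable under subquotients. For $K$ unramified, its restrictions to the $d$ factors are the functors of Du. We then determine the essential image, by a criterion on ranks of extension groups which makes no reference to Galois representations.
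\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $K$ be a finite extension of $\qp$ of degree $d=ef$, with uniformizer $\pi$, residue field $k=\F_q$, $q=p^f$, and absolute Galois group $G_K$. Fontaine's equivalence \cite{Fon} describes the $p$-adic representations of $G_K$ by \'etale $(\varphi,\Gamma)$-modules over a ring of Laurent series in one variable. For the study of $\mathrm{GL}_2(K)$ one would rather have a coefficient ring built from the Iwasawa algebra of $\OK$, which has $d$ variables.

When $K$ is unramified, such a theory was set up modulo $p$ by Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS}. Du \cite{Du25} lifted it to characteristic $0$. He defined a ring $\Amv$ and functors $D^{(i)}$, $0\le i\le f-1$, from finite type $\OEE$-representations of $G_K$ to the category $\Mod$ of finitely presented \'etale $(\varphi_q,\OK^{\times})$-modules over $\Amv$. His main theorem \cite[Theorem 1.2]{Du25} says that they are exact and fully faithful. He also showed that they are not essentially surjective if $K\ne\qp$. The related papers \cite{Wan} and \cite{Du26} assume $K$ unramified as well. In this paper we remove that hypothesis and describe the essential image.

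We recall how these functors are obtained. The ring $\Amv$ is a completion of a localization of $\OEE\pow{\OK}$ for the filtration by powers of the augmentation ideal. Fargues's Abel--Jacobi map \cite{Far} relates its perfection to a product of $f$ Lubin--Tate discs, and $D^{(i)}(\rho)$ is descended from the Lubin--Tate module of $\rho$ on the $i$-th disc. Full faithfulness is proved by specializing to cyclotomic $(\varphi,\Gamma)$-modules along the trace $\OK\to\zp$.

If $e>1$, multiplication by $\pi$ does not rescale this filtration. We replace it by a valuation $v$ on $k\pow{\OK}$ with $v(\delta_a-1)=p^{v_p(a)}$, where $\delta_a$ is the group element $a\in\OK$. This gives a $k$-algebra $A$ and a lift $\Amv$, on which every nonzero $a\in\OK$ acts by an endomorphism $\varphi_a$. For $e=1$ we recover Du's ring. For $e>1$ the valuation takes irrational values, so there is no continuous specialization to the cyclotomic ring, and the comparison \cite[Theorem 1.2(b)]{Du25} has no analogue. Full faithfulness holds nevertheless, and for a larger group. Put
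\[\cG\coloneqq\{(g_0,\dots,g_{d-1})\in G_K^d:\ \text{all the $g_i$ have the same image in }\gal(\overline k/k)\},\]
with projections $\pr_i:\cG\to G_K$.

\begin{thm}\label{thmA}
Let $K$ be any finite extension of $\qp$. There is an exact tensor functor
\[D:\rep_{\OEE}(\cG)\to\Mod\]
such that, with $D^{(i)}\coloneqq D\circ\pr_i^*$ for $i\in\Z/d$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The functors $D$ and $D^{(i)}$ are fully faithful, and their essential images are stable under subquotients. They send free representations to free modules of the same rank.
\item There are functorial isomorphisms $\phi_i:\varphi_\pi^*D^{(i)}(\rho)\xrightarrow{\sim}D^{(i+1)}(\rho)$, and the composite of $\phi_0,\dots,\phi_{d-1}$ is the linearization of $\varphi_q\circ(\pi^d/q)$.
\item If $K$ is unramified, the $D^{(i)}$ are Du's functors, up to a cyclic renumbering.
\item The functor $D$ is an equivalence if and only if $K=\qp$.
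\end{enumerate}
\end{thm}

Even for $K$ unramified, the statements on $\cG$ and on subquotients go beyond \cite{Du25}. For instance they give all the subobjects of $D^{\otimes}(\rho)=\bigotimes_iD^{(i)}(\rho)$, see Corollary \ref{tensor}. Products of Galois groups were related to other multivariable $(\varphi,\Gamma)$-modules in \cite{Zab}, \cite{CKZ} and \cite{Mar}. The rings there carry one Frobenius and one group for each variable, and those results are not used here.

To describe the image, let $\widetilde A$ be a universal pro-finite \'etale cover of $A$. Let $\Pi$ be the group of automorphisms of $\widetilde A$ which induce an element of $\OK^{\times}$ on $A$. There is an equivalence $M\mapsto V(M)$ from $\Mod$ to $\rep_{\OEE}(\Pi)$ (Theorem \ref{katz}). Let $I\subset\Pi$ be the inertia group of an extension of $v$ to $\widetilde A$. We say that $M$ has \emph{finite monodromy} if $\Pi$ acts on $V(M)$ through a finite quotient. For such an $M$, free over $\Amv$, let
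\[h(M)\coloneqq\dim_E\ \mathrm{image}\Big(\Ext^1(\Amv,M)[1/p]\longrightarrow H^1(I,V(M)[1/p])\Big)\]
be the rank of $\Ext^1$ modulo its unramified classes. None of this refers to $G_K$. If $K$ is totally ramified then $\Pi/I=\widehat\Z$, so that simply $h(M)=\rk\Ext^1(\Amv,M)-\rk\Hom(\Amv,M)$.

\begin{thm}\label{thmB}
Let $K$ be any finite extension of $\qp$.
\begin{enumerate}[label=(\alph*)]
\item Let $M$ be free with finite monodromy, and let $M^{(i)}$ be its largest subobject in the essential image of $D^{(i)}$. Then
\[h(M)=d\sum_{i=0}^{d-1}\rk M^{(i)}.\]
\item Call $M$ \emph{elementary} if it is free with finite monodromy, $V(M)[1/p]$ is irreducible, and $h(M)>0$. An object $M$ of $\Mod$ is in the essential image of $D$ if and only if every $M/p^n$ is a subquotient of a finite direct sum of tensor products of elementary objects.
\item Let $M$ be any object and let $\Pi_n$ be the kernel of the action of $\Pi$ on $V(M)/p^n$. Let $u_n$ be the index of the image of $\Pi_n$ in $\gal(\overline k/k)$, and let $M_n$ be the object with $V(M_n)=\OEE[\Pi/\Pi_n]$. Then
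\[h(M_n)\le d\big([\Pi:\Pi_n]+(d-1)u_n\big).\]
Equality holds for all $n$ if and only if $M$ is in the essential image of $D^{(i)}$ for some $i$.
\end{enumerate}
\end{thm}

Part (c) does not single out the index $i$. No criterion of this kind can, since the autoequivalence $\varphi_\pi^*$ permutes the $d$ images cyclically.

We now explain the proofs. For Theorem \ref{thmA}, a computation of Newton polygons shows that the Abel--Jacobi map identifies $\Spd A/\OK^{\times}$ with the locus $U$ in $(\Spd K)^d$ where the $d$ radii form a geometric progression of ratio $p^{1/e}$. For $e=1$ this is \cite[Proposition 2.4.4]{BHHMS}. The covers of $U$ which come from extensions of $K$ are connected, so $\Pi$ surjects onto $\cG$. The functor $D$ is inflation.

Theorem \ref{thmB} rests on the following fact (Theorem \ref{sen}): modulo unramified characters, every $\qp$-valued character of an open subgroup of $\Pi$ is a sum of characters coming from the $d$ copies of $G_K$. We attach to a character $d$ invariants which lie in finite extensions of $K$, and we show that they control its ramification. This is a version in several variables of the theorem of Tate and Sen on characters of Hodge--Tate weight zero \cite{Tat,Sen}. We borrow three ideas from the case of one variable. The operator $\psi$ improves convergence \cite{CC}. The vanishing of the Sen operator allows one to divide by $\log(1+X)$ \cite{Ber}. An overconvergent unit-root connection of rank one has finite local monodromy \cite{Cre}. We prove the versions that we need.

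Section \ref{s:ring} defines $\Amv$. Section \ref{s:frob} identifies $\Mod$ with $\rep_{\OEE}(\Pi)$. Section \ref{s:aj} studies the Abel--Jacobi map. Theorem \ref{thmA} is proved in Section \ref{s:functor}, and Theorem \ref{thmB} in Section \ref{s:image}.

We use the following notation throughout. We put $\Gamma\coloneqq\OK^{\times}$, $K_0\coloneqq W(k)[1/p]$ and $\lambda\coloneqq p^{1/e}=q^{1/d}$. The field $E$ is a finite extension of $K$. Representations are continuous and of finite type, and homomorphisms of topological groups are continuous. The inertia and wild inertia subgroups of $G_K$ are $I_K$ and $P_K$. For a complete Tate ring $B$ of characteristic $p$, we write $B_\infty$ for its completed perfection. We write $\Spd B$ for the diamond $(R,R^+)\mapsto\Hom_{\mathrm{cont}}(B,R)$, which is represented by $B_\infty$ with its smallest ring of integral elements.

\section{The multivariable ring $\Amv$ for arbitrary $K$}\label{s:ring}

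In this section we define $\Amv$ and the action of the monoid $\OK\setminus\{0\}$ on it.

Let $R$ be a ring and let $X=(X_1,\dots,X_n)$ be variables with positive real weights. Let $R\lau X$ be the ring of sums $\sum_{m\in\Z^n}c_mX^m$, $c_m\in R$, which have only finitely many nonzero terms of weight $\le C$ for each $C$. Let $v(x)$ be the least weight of a nonzero term of $x$. This makes $R\lau X$ a complete Tate ring containing $R\pow X$. If $R$ is a field, then $v$ is multiplicative and $R\lau X$ is a domain.

Let $R$ be a perfectoid Tate $k$-algebra. A continuous map $k\lau X\to R$ is the same as a tuple of topologically nilpotent units whose valuations, at every rank one point of $R$, are proportional to the weights. Indeed, the condition is necessary because monomials of positive weight are topologically nilpotent. It is sufficient because $R^\circ$ is bounded.

For $i\in\Z/f$ and $0\le j<e$, put
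\[Y_{i,j}\coloneqq\sum_{\mu\in k^{\times}}[\mu]^{-p^i}\big(\delta_{[\mu]\pi^j}-1\big)\in W(k)\pow{\OK}.\]
The cotangent space of $k\pow{W(k)\pi^j}$ is $k\otimes_{\F_p}k$. Decomposing it under $k^{\times}$, we see that the $Y_{i,j}$, $i\in\Z/f$, form a basis, and that for $b\in W(k)$
\begin{equation}\label{linear}
\delta_{b\pi^j}-1\equiv-\sum_i\overline b^{\,p^i}Y_{i,j}\mod (p)+(Y_{0,j},\dots,Y_{f-1,j})^2.
\end{equation}
In particular $W(k)\pow{\OK}=W(k)\pow Y$.

\begin{defn}
Give $Y_{i,j}$ the weight $\lambda^j$. We put
\[A\coloneqq k\lau Y,\qquad \bA\coloneqq\varprojlim_nW_n(k)\lau Y,\qquad \Amv\coloneqq\OEE\otimes_{W(k)}\bA,\]
with the inverse limit topology.
\end{defn}

The numbers $1,\lambda,\dots,\lambda^{e-1}$ are linearly independent over $\mathbb Q$. Hence $A_0\coloneqq k\lau{Y_{0,0},\dots,Y_{0,e-1}}$ is a complete valued field, and
\begin{equation}\label{tate}
A=A_0\big\langle(Y_{i,j}/Y_{0,j})^{\pm1}:i\ne0\big\rangle.
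\end{equation}
So $A$ is a regular Noetherian domain, and $\bA$ and $\Amv$ are Noetherian.

\begin{lem}\label{action}
For $0\ne a\in\OK$, the map $\delta_b\mapsto\delta_{ab}$ extends uniquely to a continuous endomorphism $\varphi_a$ of $\bA$. The resulting action of $\Gamma$ is continuous. The map $\varphi_q$ lifts the $q$-th power map of $A$, and is finite free. There is $\epsilon>0$ such that $v(\gamma x-x)\ge v(x)+\epsilon$ for all $x\in A$ and $\gamma\in1+\pi\OK$.
\end{lem}

\begin{proof}
Suppose that $b\equiv[\nu]\pi^jp^n\bmod\pi^{j+en+1}$ with $\nu\in k^{\times}$ and $0\le j<e$. Expand $b$ in the $W(k)$-basis $1,\pi,\dots,\pi^{e-1}$, and use \eqref{linear} and $\delta_{pb'}-1\equiv(\delta_{b'}-1)^p$. We find in $k\pow Y$
\[\delta_b-1=-\Big(\sum_i\nu^{p^i}Y_{i,j}\Big)^{p^n}+(\text{terms of weight}>\lambda^{j+en}).\]
If $a\pi^j$ has leading term $[\nu]\pi^{j'}p^n$, summing over $\mu$ gives
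\[\varphi_a(Y_{i,j})\equiv\nu^{p^i}Y_{i-n,j'}^{p^n}+(\text{terms of larger weight})\mod p.\]
So $\varphi_a(Y_{i,j})$ is a monomial of weight $\lambda^{v_\pi(a)+j}$ with unit coefficient, times an element $1+x+px'$ with $v(x)>0$. Modulo $p^n$, the factor $px'$ occurs fewer than $n$ times in each term of an integer power of this element. Hence modulo $p^n$ we have $v(\varphi_a(Y^m))\ge\lambda^{v_\pi(a)}v(Y^m)-C$ for all $m\in\Z^d$, where $C$ depends only on $n$ and $v_\pi(a)$. This gives the extension, and shows that $\Gamma$ acts equicontinuously. The orbit maps of monomials are continuous, so the action is continuous.

The claim on $\varphi_q$ follows from $\delta_{qb}=\delta_b^q$, and a basis is given by the monomials with exponents in $[0,q)$. Finally $v(\gamma Y_{i,j}/Y_{i,j}-1)>0$ for $\gamma\in1+\pi\OK$, uniformly in $\gamma$ by compactness.
\end{proof}

As in \cite{Du25}, an object of $\Mod$ is a finitely presented $\Amv$-module with a semilinear $\varphi_q$ whose linearization is bijective, and a commuting continuous semilinear action of $\Gamma$.

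\section{\'Etale $(\varphi_q,\OK^{\times})$-modules as representations of $\Pi$}\label{s:frob}

The goal of this section is to add the action of $\Gamma$ to Katz's correspondence. A finite \'etale $A$-algebra $B$ lifts uniquely to a finite \'etale $\bA$-algebra $\bB$, and $\varphi_q$ and semilinear automorphisms lift with it.

\begin{lem}\label{germ}
Let $B$ be a finite \'etale $A$-algebra. Some open subgroup of $\Gamma$ acts continuously and semilinearly on $B$, and this action lifts to a continuous action on $\bB$. Two continuous semilinear actions on $B$ agree on an open subgroup. So do two continuous semilinear actions on a torsion \'etale $\varphi_q$-module.
\end{lem}

\begin{proof}
Two such actions differ by a continuous map to the finite group of automorphisms of the object, so they agree near $1$. For existence, write $\bB/p^n=(\bA/p^n)[z_1,\dots,z_t]/(P_1,\dots,P_t)$ with invertible Jacobian. By the implicit function theorem, for $\gamma$ near $1$ the system $\gamma(P_1)=\dots=\gamma(P_t)=0$ has a unique solution in $\bB/p^n$ near $z$, and it depends continuously on $\gamma$. This defines lifts of the elements near $1$. They are multiplicative near $1$ by uniqueness, and near $1$ they lift those obtained for $n=1$.
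\end{proof}

Let $U\coloneqq\Spd A/\underline\Gamma$. By \cite[Proposition 9.7, Lemma 15.6]{Sch}, finite \'etale covers satisfy $v$-descent and are unchanged on passing to diamonds. So the finite \'etale covers of $U$ are the finite \'etale $A$-algebras with a continuous semilinear action of $\Gamma$. By Lemma \ref{germ}, the fundamental group of this Galois category is the group $\Pi$ of the introduction. It is a profinite extension of $\Gamma$ by $\pi_1(\mathrm{Spec}\,A)$.

\begin{thm}\label{katz}
There is an exact tensor equivalence $M\mapsto V(M)$ from $\Mod$ to $\rep_{\OEE}(\Pi)$. If $V(M)$ is free, then $M$ is free of the same rank.
\end{thm}

\begin{proof}
Let $\widetilde\bA$ be the union of the lifts of the finite subcovers of $\widetilde A$. For a torsion \'etale $\varphi_q$-module $M$, put $V(M)\coloneqq(\widetilde\bA\otimes_\bA M)^{\varphi_q=1}$. Since $\varphi_q$ is flat, each $p^nM/p^{n+1}M$ is \'etale over $A$. Its Fitting ideals $J$ satisfy $J=\varphi_q(J)A\subset J^2$, so they are $0$ or $A$, and it is projective. By \cite[Proposition 4.1.1]{Kat} it has a $\varphi_q$-invariant basis over $\widetilde A$. The map $\varphi_q-1$ is surjective on $\widetilde A$ with kernel $k$. D\'evissage now gives
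\[\widetilde\bA\otimes_{W(k)}V(M)\xrightarrow{\sim}\widetilde\bA\otimes_\bA M.\]
By Galois descent, $V$ is an exact tensor equivalence onto the finite $\OEE$-representations of $\pi_1(\mathrm{Spec}\,A)$.

By functoriality, semilinear actions of the abstract group $\Gamma$ on $M$ correspond to such actions on the finite \'etale scheme attached to $V(M)$. Apply Lemma \ref{germ} to a Galois cover which splits $V(M)$. We get continuous actions of an open subgroup on both objects, which correspond to each other. On either object, an action of $\Gamma$ is continuous exactly when it agrees with this one near $1$. So the continuity conditions match.

The general case follows by passing to the limit over the $M/p^n$. If $V(M)$ is free, then $M$ is projective. It is then free by Nakayama's lemma, since finite projective modules over a Laurent Tate algebra such as \eqref{tate} are free \cite[\S1, Satz 3]{Lut}.
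\end{proof}

\section{The Abel--Jacobi map from $\Spd A'$ to $\Spd A$}\label{s:aj}

In this section we identify $U$ with a subspace of $(\Spd K)^d$. Products are taken over $k$.

For a perfectoid Tate $k$-algebra $R$, let $\sB(R)$ be the Fargues--Fontaine ring for the field $K$, that is, the ring of functions on the space $Y$ of \cite[\S II.1]{FS}. Let $\sB_0(R)$ be the same ring for $\qp$, so that $\sB(R)=K\otimes_{K_0}\sB_0(R)$. Let $C$ be an algebraically closed perfectoid field over $k$, with valuation $v$. The \emph{radius} of a $C$-point of $\Spd K$ is the valuation of $\pi$ in the corresponding untilt. We use three known facts.

\begin{enumerate}[label=(F\arabic*)]
\item Let $\pi'$ be a uniformizer. The map $t\mapsto y(t)\coloneqq\sum_{n\in\Z}\pi'^n[t^{q^{-n}}]$ is an $\OK$-linear bijection $R^{\circ\circ}\to\sB(R)^{\varphi_q=\pi'}$, for the Lubin--Tate law with logarithm $\sum T^{q^n}/\pi'^n$. The Lubin--Tate tower identifies $\Spd k(\!(T)\!)/\underline\Gamma$ with $\Spd K$. The point defined by $0\ne t\in\mathfrak m_C$ has radius $(1-q^{-1})v(t)$, and its Frobenius translates are the zeros of $y(t)$ \cite[II.2.2--II.2.4]{FS}.
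\item For $r>0$, the formula $\nu_r(\sum\pi^m[a_m])=\min_m(mr+v(a_m))$ defines a multiplicative valuation on $\sB(C)$, which is continuous in $r$ \cite[\S\S1.4--1.6]{FF}.
\item Every nonzero element of $\sB(C)^{\varphi_q=\pi^d}$ is a product of $d$ elements of $\sB(C)^{\varphi_q=\pi}$, which are unique up to order and $K^{\times}$ \cite[Th\'eor\`eme 6.2.1]{FF}.
\end{enumerate}

\subsection{Newton polygons}

Let $\mathrm{AH}$ be the Artin--Hasse exponential. By (F1) for $\qp$, there is a $\zp$-linear bijection
\[\ell:1+R^{\circ\circ}\to\sB_0(R)^{\varphi=p},\qquad\ell(\mathrm{AH}(x))=\sum_{n\in\Z}p^n[x^{p^{-n}}].\]
Let $c_j:K\to K_0$ be the coefficient of $\pi^j$ in the basis $1,\pi,\dots,\pi^{e-1}$, and define $\beta_j\in K$ by $c_j(x)=c_0(\beta_jx)$. We have $c_0(x\OK)\subset pW(k)$ if and only if $v_\pi(x)\ge1$. Since $c_j(\pi^j)=1$ and $c_j(\pi^{j+1}\OK)\subset pW(k)$, we get $v_\pi(\beta_j)=-j$. Choose an $\F_p$-basis $(\mu_l)$ of $k$, and let $(\omega_l)$ be the basis of $W(k)$ dual to $([\mu_l])$ for the trace.

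Continuous maps $k\pow{\OK}\to R$ are the same as characters $\chi:\OK\to1+R^{\circ\circ}$. Put
\[s_\chi\coloneqq\sum_{l,j}\beta_j[\mu_l]\,\ell\big(\chi(\omega_l\pi^j)\big)\in K\otimes_{\qp}\sB_0(R)^{\varphi=p}=\sB(R)^{\varphi_q=q}.\]
The last equality is Galois descent for the $K_0$-semilinear operator $\varphi/p$. The bases $(\beta_j[\mu_l])$ and $(\omega_l\pi^j)$ of $K$ are dual for the form $\Tr_{K_0/\qp}\circ\,c_0$. Hence $\chi\mapsto s_\chi$ is a bijection, and $s_{\chi(a\,\cdot)}=as_\chi$ for $a\in\OK$.

For $c>0$, put $\Phi_c(r)\coloneqq\min_{m\in\Z}(mr+c\lambda^{-m})$.

\begin{lem}\label{newton}
Let $\chi:\OK\to1+\mathfrak m_C$ and $c>0$. Then $v(Y_{i,j}(\chi))=c\lambda^j$ for all $i,j$ if and only if $\nu_r(s_\chi)=\Phi_c(r)$ for all $r>0$.
\end{lem}

\begin{proof}
We may assume $\chi\ne1$. Write $\chi(\omega_l\pi^j)=\mathrm{AH}(x_{l,j})$ and put $c'\coloneqq\min_{l,j}v(x_{l,j})/\lambda^j$. By \eqref{linear} and duality, $Y_{i,j}(\chi)$ equals $-\sum_l\mu_l^{p^i}x_{l,j}$ up to terms of valuation $\ge2c'\lambda^j$. The matrix $(\mu_l^{p^i})$ is invertible. So $v(Y_{i,j}(\chi))\ge c'\lambda^j$ for all $(i,j)$, with equality at least once.

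Write each $m\in\Z$ as $m=en-j$ with $0\le j<e$. Then
\[s_\chi=\sum_ms_m,\qquad s_m=\beta_jp^n\sum_l\big[\mu_lx_{l,j}^{p^{-n}}\big],\qquad v_\pi(\beta_jp^n)=m.\]
All Teichm\"uller coefficients of the inner sum have valuation $\ge c'\lambda^{-m}$, and the first one is $(\sum_l\mu_l^{p^n}x_{l,j})^{p^{-n}}$. Hence $\nu_r(s_m)\ge mr+c'\lambda^{-m}$, with equality if and only if $v(Y_{n,j}(\chi))=c'\lambda^j$.

By strict convexity, $m$ is the unique minimizer in $\Phi_{c'}(r)$ for $r$ in a nonempty open interval $J_m$, and the union of the $J_m$ is dense. On $J_m$ we therefore have $\nu_r(s_\chi)\ge\Phi_{c'}(r)$, with equality if and only if $v(Y_{n,j}(\chi))=c'\lambda^j$. This happens for at least one $m$, and $\Phi_c(r)$ is strictly increasing in $c$. So each of the two conditions forces $c=c'$, and then each says that equality holds on every $J_m$.
\end{proof}

\subsection{The torsor}

Choose uniformizers $\pi_0,\dots,\pi_{d-1}$ of $K$ with product $q$, and let $y_i$ be the map of (F1) for $\pi_i$. Put $A'\coloneqq k\lau{T_0,\dots,T_{d-1}}$, where $T_i$ has weight $\lambda^i$. The $i$-th factor of $\Gamma^d$ acts on $T_i$ through the Lubin--Tate group of $\pi_i$. Let $\Delta_1$ be the kernel of the product map $\Gamma^d\to\Gamma$.

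\begin{thm}\label{torsor}
The rule $s_\chi=\prod_iy_i(t_i)$ defines a $\Gamma$-equivariant isomorphism $\Spd A'/\underline{\Delta_1}\xrightarrow{\sim}\Spd A$. It identifies $U$ with the subspace of points $(x_0,\dots,x_{d-1})$ of $(\Spd K)^d$ such that the radius of $x_i$ is $\lambda^i$ times the radius of $x_0$. The map $\varphi_\pi$ induces on $U$ the map
\[(x_0,\dots,x_{d-1})\mapsto(x_1,\dots,x_{d-1},\mathrm{Frob}_q(x_0)).\]
\end{thm}

\begin{proof}
Let $0\ne t_i\in\mathfrak m_C$ and put $b_i\coloneqq(1-q^{-1})v(t_i)$. The function $\nu_r(y_i(t_i))=\min_n(nr+v(t_i)q^{-n})$ has slope $\lceil\log_q(b_i/r)\rceil$ at $r$. Likewise $\Phi_c$ has slope $\lceil d\log_q(b/r)\rceil$, where $b\coloneqq(1-\lambda^{-1})c$. All these functions tend to $0$ as $r\to0$. Hermite's identity $\lceil dx\rceil=\sum_{i=0}^{d-1}\lceil x-i/d\rceil$ and (F2) give
\begin{equation}\label{hermite}
\nu_r\Big(\prod_iy_i(t_i)\Big)=\Phi_c(r)\qquad\text{if }b_i=b\lambda^{i-d+1}\text{ for all }i.
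\end{equation}
By Lemma \ref{newton}, applied at each rank one point, the rule defines a map $\Spd A'\to\Spd A$. It is equivariant for $\Gamma^d\to\Gamma$.

The group $\Delta_1$ acts freely, and both $\Spd A'/\underline{\Delta_1}$ and $\Spd A$ are quasicompact and quasiseparated. By \cite[Lemma 12.5]{Sch}, it is enough to show that the map is bijective on geometric points. Let $s\in\sB(C)^{\varphi_q=q}$ satisfy $\nu_r(s)=\Phi_c(r)$. Multiplication by units of $W_{\OK}(\overline k)$ identifies the eigenspaces of $\varphi_q$ whose eigenvalues have the same valuation, and does not change $\nu_r$. So (F3) writes $s$ as a product of $d$ factors of degree one.

The slope of $\Phi_c$ jumps by one at each point of $b\lambda^{\Z}$. The slope for each factor jumps by one along a single coset of $q^{\Z}$. So each of the $d$ cosets of $q^\Z$ in $b\lambda^\Z$ occurs for exactly one factor. After ordering the factors and multiplying them by powers of $\pi$, we get $as=\prod_iy_i(t_i)$ with $a\in K^{\times}$ and $b_i=b\lambda^{i-d+1}$. By \eqref{hermite}, $a$ is a unit, and we absorb it into $t_0$. By the uniqueness in (F3), the tuple $(t_i)$ is unique up to $\Delta_1$.

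Thus $U=\Spd A'/\underline{\Gamma^d}$, which is the stated subspace by (F1). The point $x_i$ is the unique zero of $s$ of radius $b\lambda^{i-d+1}$. The map $\varphi_\pi$ sends $s$ to $\pi s$, which has the same zeros. It replaces $b$ by $\lambda b$, because $\Phi_c(r)+r=\Phi_{\lambda c}(r)$. This proves the last claim.
\end{proof}

\section{\'Etale $(\varphi_q,\OK^{\times})$-modules attached to representations of $\cG$}\label{s:functor}

In this section we define $D$ and prove Theorem \ref{thmA}. The $d$ projections $U\to\Spd K$ are maps over $k$, so they define a homomorphism $\Pi\to\cG$.

Let $L/K$ be a Galois extension which is finite over $K(\mu_{p^\infty})$. Its residue field $k_L$ is finite. By the theory of the field of norms \cite{Win}, we have $\Spd\widehat L=\Spd k_L(\!(X)\!)$. The $d$-fold product of $\Spd\widehat L$ over $k_L$ is a torsor over $(\Spd K)^d$ under the image $\cG_L$ of $\cG$ in $\gal(L/K)^d$. The radius of a point of $\Spd\widehat L$ is a constant multiple of the valuation of $X$. So the restriction of this torsor to $U$ is
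\begin{equation}\label{UL}
\Spd A_L,\qquad A_L\coloneqq k_L\lau{X_0,\dots,X_{d-1}},\qquad X_i\text{ of weight }\lambda^i.
\end{equation}

\begin{prop}\label{surj}
The homomorphism $\Pi\to\cG$ is surjective.
\end{prop}

\begin{proof}
The ring $A_L$ is a domain, so the torsor \eqref{UL} is connected and $\Pi\to\cG_L$ is surjective. Now use $\cG=\varprojlim_L\cG_L$ and the compactness of $\Pi$.
\end{proof}

\begin{defn}
The functor $D$ is inflation from $\cG$ to $\Pi$, followed by the inverse of the equivalence of Theorem \ref{katz}.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) Inflation along a surjection is an exact, fully faithful tensor functor, and its image is stable under subquotients. Apply this to $\Pi\to\cG$ and to $\pr_i:\Pi\to G_K$, and use Theorem \ref{katz}.

(b) Base change along $\varphi_\pi$ corresponds to the pullback of local systems along the self-map of $U$ in Theorem \ref{torsor}. The Frobenius pullback of a local system is canonically the same local system, and on modules this identification is the linearization of $\varphi_q$. This gives the $\phi_i$. Their composite is as stated because $\varphi_\pi^d=\varphi_q\circ\varphi_{\pi^d/q}$.

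(c) The $p$-adic completion of $\varinjlim_{\varphi_q}\bA$ is a strict $p$-ring, whose residue ring is the perfection of $A$. As in \cite[\S3]{Du25}, this gives equivariant maps $\Amv\to W_E(A_\infty)\to W_E(A'_\infty)$, where $W_E(-)=\OEE\otimes_{W(k)}W(-)$. Let $D_{\mathrm{LT}}(\rho)$ be the Lubin--Tate module of $\rho$ in the variable $T_i$. Then
\[W_E(A'_\infty)\otimes D^{(i)}(\rho)\cong W_E(A'_\infty)\otimes D_{\mathrm{LT}}(\rho),\]
since both sides are attached to the pullback of $\rho$ to $\Spd A'$, with its action of $\Gamma^d$. For $K$ unramified and $\pi_i=p$, this property characterizes Du's functor by \cite[Theorem 1.1]{Du25}. The only choice in the map $\Spd A'\to\Spd A$ of \cite{BHHMS} is a natural $K$-linear identification of characters with $\sB^{\varphi_q=q}$. Two such identifications differ by an element of the centralizer $K^{\times}$ of $K$ in $\mathrm{GL}_d(\qp)$. By (b), this only shifts the index $i$.

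(d) If $K=\qp$, then $U=\Spd\qp$ and $\Pi=\cG$. Let $d\ge2$. The group $\cG=I_K^d\rtimes\widehat\Z$ is generated by $d$ copies of $G_K$, so it is topologically finitely generated \cite[Theorem 7.4.1]{NSW}. We show that the preimage $\Pi_1\subset\Pi$ of $1+\pi\OK$ is not, by a variant of Du's argument.

Take $\epsilon$ as in Lemma \ref{action}. The weight map $\Z^d\to\mathbb R$ has a nonzero kernel or a dense image. So there are infinitely many $m\in\Z^d\setminus p\Z^d$ with $-\epsilon<v(Y^m)\le0$. For each of them, $1+\pi\OK$ acts on the cover $z^p-z=Y^m$ by
\[\gamma(z)=z-\sum_{n\ge0}(\gamma Y^m-Y^m)^{p^n}.\]
This gives characters $\Pi_1\to\F_p$. They are linearly independent, because the additive form $\sum c_{m'}Y^{m'}\mapsto\sum_{n\ge0}c_{p^nm}^{p^{-n}}$ is a finite sum and kills all elements $x^p-x$ of $A$. Hence $\Pi\to\cG$ is not injective.
\end{proof}

\begin{cor}\label{tensor}
The module $D^{\otimes}(\rho)\coloneqq\bigotimes_iD^{(i)}(\rho)$ is $D(\rho^{\boxtimes d})$. Its subobjects in $\Mod$ correspond bijectively to the $\cG$-stable submodules of $\rho^{\boxtimes d}$. If $\rho$ is a representation over the residue field of $E$, then $D^{\otimes}(\rho)$ determines $\rho|_{I_K}$.
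\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{thmA}. The restriction of $\rho^{\boxtimes d}$ to $I_K\times1\times\dots\times1$ is a direct sum of $(\dim\rho)^{d-1}$ copies of $\rho|_{I_K}$. We conclude by the Krull--Schmidt theorem.
\end{proof}

\section{The essential image}\label{s:image}

The goal of this section is to compute the $\qp$-valued characters of the open subgroups of $\Pi$, and to deduce Theorem \ref{thmB}.

\subsection{Characters of open subgroups of $\Pi$}

We work in cyclotomic coordinates. Put
\[F\coloneqq\F_p\lau{X_0,\dots,X_{d-1}},\qquad\bF\coloneqq\varprojlim_n(\Z/p^n)\lau X,\qquad X_i\text{ of weight }\lambda^i.\]
Let $\varphi(1+X_i)=(1+X_i)^p$, and let $(\gamma_i)\in(\zp^{\times})^d$ act by $1+X_i\mapsto(1+X_i)^{\gamma_i}$. Section \ref{s:frob} applies to $F$ without change. By Theorem \ref{torsor}, $U$ is the preimage of $\Spd F/\underline{(\zp^{\times})^d}$ under the finite \'etale map from $(\Spd K)^d$ to the $d$-fold product of $\Spd\qp$ over $\F_p$. So $\Pi$ acts on a universal cover $\widetilde F$ of $F$, and $\widetilde F$ and $\widetilde A$ have the same completed perfection. The action on $F$ is through the characters $\varepsilon_i\coloneqq\chi_{\mathrm{cycl}}\circ\pr_i$.

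An \emph{inertia group} in $\Pi$ is the group of elements which fix some given extension of $v$ to $\widetilde A$ and act trivially on its residue field. These groups are all conjugate.

\begin{lem}\label{inertia}
Up to a constant factor, the extensions of $v$ from $A$ and from $F$ to the common completed perfection of $\widetilde A$ and $\widetilde F$ are the same. The image of an inertia group in $\cG$ contains $P_K^d$ and is contained in $I_K^d$.
\end{lem}

\begin{proof}
Normalize all rank one valuations by $v(X_0)=1$. By \eqref{hermite}, $v(Y_{0,0})$ is then constant. Let $A_{\overline K}$ be the completed perfection of the union of the rings $A_L$ of \eqref{UL}. Its spectral valuation is multiplicative, because it is so on each $A_L$. The space $\Spd A_{\overline K}$ is a torsor over both $\Spd A$ and $\Spd F$. So its spectral valuation restricts to those of $A$ and $F$, which are the monomial valuations. It is invariant under the groups of the torsors, hence it is the only extension of either. This proves the first claim.

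The group $P_K^d$ changes the variables of $A_L$ by terms of larger weight, so it acts trivially on the residue field of this valuation. This residue field contains $\overline k$. The second claim follows, since inertia groups surject onto inertia groups in a Galois extension.
\end{proof}

Fix an open subgroup $\Pi'\subset\Pi$, and define finite extensions $L_i/K$ by $G_{L_i}=\pr_i(\Pi')$. Put $H^1\coloneqq\Hom(\Pi',\qp)$. Let $H^1_{\nr}$ be the subspace of characters which vanish on $I\cap\Pi'$ for every inertia group $I$. By local class field theory, the quotient of $\Hom(G_{L_i},\qp)$ by the unramified characters is $\Hom(\mathcal O_{L_i}^{\times},\qp)$.

\begin{thm}\label{sen}
Pullback along the $\pr_i$ induces an isomorphism
\[\bigoplus_{i=0}^{d-1}\Hom(\mathcal O_{L_i}^{\times},\qp)\xrightarrow{\sim}H^1/H^1_{\nr}.\]
\end{thm}

By Lemma \ref{inertia} the map is well defined. It is injective, because a character $G_{L_i}\to\qp$ which vanishes on an open subgroup of the wild inertia is unramified. It remains to prove
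\begin{equation}\label{bound}
\dim_{\qp}H^1/H^1_{\nr}\le\sum_i[L_i:\qp].
\end{equation}

\subsection{Overconvergent rings}

Put $\cH\coloneqq\Pi'\cap\pi_1(\mathrm{Spec}\,F)$ and $B\coloneqq\widetilde F^{\cH}$. Then $B$ is a connected finite \'etale $F$-algebra, with a continuous action of the open subgroup $\Gamma'\coloneqq\Pi'/\cH$ of $(\zp^{\times})^d$. Let $\bB$ be the lift of $B$, and let $\widetilde\bF$ be the $p$-adic completion of the lift of $\widetilde F$.

Every $x\in\widetilde\bF$ is uniquely a sum $\sum(1+X)^\alpha\varphi(x_\alpha)$ over $\alpha\in\{0,\dots,p-1\}^d$. The operator $\psi(x)\coloneqq x_0$ is a left inverse of $\varphi$ and commutes with $\Pi'$. Put $\partial_i\coloneqq(1+X_i)\partial/\partial X_i$ and
\[\tau_i(x)\coloneqq\sum_{l\ge0}\binom{\partial_i}{l}(x)\,z^l.\]
By \'etaleness, $\tau_i$ is a ring homomorphism $\widetilde\bF\to\widetilde\bF\pow z$. It sends $1+X_i$ to $(1+X_i)(1+z)$, and it commutes with $\varphi$ if we put $\varphi(z)=(1+z)^p-1$. For $m\ge2$, let $\gamma_{i,m}$ be the element $\exp(p^m)$ of the $i$-th factor of $(\zp^{\times})^d$, and put $z_{i,m}\coloneqq(1+X_i)^{\exp(p^m)-1}-1$.

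For a real number $N>0$ and $x=\sum c_mX^m\in\bF$, put
\[w_N(x)\coloneqq\inf_m\big(Nv_p(c_m)+v(X^m)\big)\in[-\infty,+\infty].\]
This is nondecreasing in $N$. Let $\bF_N\subset\bF$ be the completion of $\zp[X^{\pm1}]$ for $w_N$. On $\bF_N$, the function $w_N$ is a multiplicative valuation.

Put $\bF^\dagger\coloneqq\bigcup_N\bF_N$. Every element of $p\bF^\dagger$ is topologically nilpotent in some $\bF_N$, so the pair $(\bF^\dagger,p)$ is henselian. Hence $B$ lifts to a finite \'etale $\bF^\dagger$-algebra $\bB^\dagger\subset\bB$, stable under $\varphi$ and $\Gamma'$. It comes from a finite \'etale $\bF_{N_0}$-algebra $\bB_{N_0}$, and we put $\bB_N\coloneqq\bF_N\otimes\bB_{N_0}$ for $N\ge N_0$.

Choose finitely many $e_a,e_a^*\in\bB_{N_0}$ such that $x=\sum_a\Tr(xe_a)e_a^*$ for all $x$. For $x\in\bB$ put $w_N(x)\coloneqq\min_aw_N(\Tr(xe_a))$. The sets $\{w_N\ge-C\}$ are closed in $\bB$, and they are contained in $\bB_{N'}$ for every $N'>N$.

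\begin{lem}\label{estimates}
After enlarging $N_0$, there are $\kappa>0$ and $m_0$ such that the following hold for all $N\ge N_0$ and $x\in\bB_N$.
\begin{enumerate}[label=(\alph*)]
\item $\varphi(\bB_N)\subset\bB_{pN}$, $\psi(\bB_{pN})\subset\bB_N$, and $w_N(\psi x)\ge w_N(x)/p-\kappa$.
\item $\binom{\partial_i}{l}x\in\bB_N$ and $w_N\big(\binom{\partial_i}{l}x\big)\ge w_N(x)-\kappa l$.
\item $\bB_N$ is stable under $\Gamma'$. For $m\ge m_0$ we have $\gamma_{i,m}\in\Gamma'$, $w_N(z_{i,m})>\kappa$, and $\gamma_{i,m}(x)=\tau_i(x)|_{z=z_{i,m}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $N$ large, the leading term of $\varphi(X_i)$ for $w_{pN}$ is $X_i^p$. So $w_{pN}\circ\varphi=pw_N$ on $\bF_N$, and the monomials $X^\alpha$, $\alpha\in\{0,\dots,p-1\}^d$, form an orthogonal basis of $\bF_{pN}$ over $\varphi(\bF_N)$. Hence $w_N(\psi x)\ge w_{pN}(x)/p-\sum_i\lambda^i$ on $\bF_{pN}$. The isomorphism $\varphi^*\bB^\dagger\cong\bB^\dagger$ is defined at a finite level, which gives the two inclusions. The estimate follows from $\Tr(\psi(x)e_a)=\psi(\Tr(x\varphi(e_a)))$, once the $\varphi(e_a)$ are written in terms of the $e_a$.

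(b) On $\bF_N$ this holds with $\kappa=\lambda^i$, since $\tau_i(X_i)=X_i(1+z(1+X_i)/X_i)$. By the implicit function theorem, the finitely many series $\tau_i(e_a^*)$ have a positive radius of convergence over $\bB_{N_0}$. Now use that $\tau_i$ is a ring homomorphism.

(c) Let $\gamma$ be close to $1$ in the $i$-th factor. By (b), evaluating $\tau_i$ at $z=(1+X_i)^{\gamma-1}-1$ gives a $\gamma$-semilinear ring endomorphism of $\bB_N$. Its reduction modulo $p$ tends to the identity as $\gamma\to1$. By the uniqueness in the proof of Lemma \ref{germ}, it is the action of $\gamma$ when $\gamma$ is close enough to $1$. So an open subgroup of $\Gamma'$ preserves all the $\bB_N$. Enlarging $N_0$ takes care of finitely many coset representatives.
\end{proof}

\begin{lem}\label{psi}
We have $\bB=\bB_{N_0}+(1-\psi)\bB$. If $b\in\bB$ and $(1-\psi)b\in\bB_{N_0}$, then $b\in\bB_N$ for all $N>N_0$.
\end{lem}

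\begin{proof}
Write $w$ for $w_{N_0}$. By Lemma \ref{estimates}(a), every $x\in\bB_{N_0}$ satisfies $w(\psi^mx)\ge-3\kappa$ for $m$ large. An element of $\bB$ is a sum $\sum p^jx_j$ with $x_j\in\bB_{N_0}$. Modulo $(1-\psi)\bB$ it equals $\sum p^j\psi^{m_j}(x_j)$, which converges in $\bB_{N_0}$ if the $m_j$ are large.

Let $c=(1-\psi)b\in\bB_{N_0}$, and choose $C\ge3\kappa$ with $w(c)\ge-C$. We have $b=\sum_{j<m}\psi^j(c)+\psi^m(b)$. Fix $n$, write $b\in\bB_{N_0}+p^n\bB$, and take $m$ large. We see that $b\in\{w\ge-C\}+p^n\bB$. As $n$ is arbitrary, $w(b)\ge-C$.
\end{proof}

\subsection{The constants along a cyclotomic divisor}

Fix $i$. For $n\ge1$ put $Q_n\coloneqq\varphi^n(X_i)/\varphi^{n-1}(X_i)$ and $N(n)\coloneqq p^{n-1}(p-1)\lambda^i$. If $N>N(n)$, then $Q_n$ is a unit of $\bF_N$. If $N\le N(n)$, then $\bF_N/Q_n$ is the completion $S_n$ of $\qp(\zeta_{p^n})[X_j^{\pm1}:j\ne i]$ for the Gauss valuation with $v(\zeta_{p^n}-1)=\lambda^i$ and $v(X_j)=\lambda^j$. Indeed, evaluation at $X_i=\zeta_{p^n}-1$ does not decrease valuations, and expanding coefficients in powers of $\zeta_{p^n}-1$ gives lifts of the same valuation.

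So for $n$ large, the ring $R_n\coloneqq\bB_N/Q_n$ does not depend on $N\in[N_0,N(n)]$. It is finite \'etale over the domain $S_n$. The map $\varphi$ induces an injection $R_n\to R_{n+1}$, and $\psi$ induces a left inverse. Put $C_n\coloneqq R_n^{\Gamma'}$.

\begin{lem}\label{constants}
For $n$ large, $\dim_{\qp}C_n\le[L_i:\qp]$. Hence $\varphi:C_n\to C_{n+1}$ is bijective for $n$ large.
\end{lem}

\begin{proof}
Let $x\in S_n$ be fixed by $\Gamma'$, and let $j\ne i$. By Lemma \ref{estimates}, $0=\gamma_{j,m}(x)-x=z_{j,m}(\partial_jx+x_m)$, where $x_m\to0$ as $m\to\infty$. So $\partial_jx=0$ for all $j\ne i$, and $x\in\qp(\zeta_{p^n})$. Applying this to the coefficients of characteristic polynomials, we see that the reduced ring $C_n$ is algebraic over $\qp$.

The $i$-th projection $\Spd B\to\Spd\qp$ defines an untilt $B^\sharp$ of $B_\infty$, with an action of $\Gamma'$ and Fontaine's map $\theta$. Let $W^\dagger(B_\infty)$ be the ring of Witt vectors $\sum p^j[x_j]$ for which $v(x_j)$ is bounded below by an affine function of $j$. It is henselian along $p$, for the same reason as $\bF^\dagger$. The map $1+X_j\mapsto[1+X_j]$ sends $\bF^\dagger$ into it, and extends uniquely and equivariantly to $\bB^\dagger$. For $n$ large, $\theta\circ\varphi^{-n}$ converges on the image of $\bB_{N_0}$ and kills $Q_n$. We get a $\Gamma'$-equivariant map $\iota_n:R_n\to B^\sharp$.

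We claim that $\iota_n$ kills no nonzero idempotent if $n$ is large. Choose a geometric point $F\to C$ of $\Spd F$. Its $[B:F]$ lifts to $B$ give maps $\bB^\dagger\to W^\dagger(C)$ which are pairwise distinct modulo $p$. An element of $W^\dagger(C)$ which is nonzero modulo $p$ is a unit, so its image under $\theta\circ\varphi^{-n}$ is nonzero for $n$ large. We thus get $[B:F]$ distinct maps $R_n\to C^\sharp$ which factor through $\iota_n$ and agree on $S_n$. They form a full geometric fibre of $R_n$ over the domain $S_n$. This proves the claim.

Let $C'\subset C_n$ be a subalgebra of finite dimension over $\qp$. Then $\iota_n$ gives a map $\Spd B/\underline{\Gamma'}\to\Spd C'$ over $\Spd\qp$, whose image meets every component by the claim. The source is connected, with fundamental group $\Pi'$. So $C'$ is a field, and it has an embedding into $\overline K$ which is fixed by $\pr_i(\Pi')=G_{L_i}$. The bound follows.
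\end{proof}

\subsection{Sen invariants}

Let $\mathcal Y$ be the $\zp$-module of pairs $(\eta,y)\in\Hom(\Pi',\zp)\times\widetilde\bF$ such that
\[g(y)=y+\eta(g)\quad\text{for all }g\in\cH,\qquad\text{and}\qquad y-\psi(y)\in\bB_{N_0}.\]
Every $\eta$ occurs in such a pair. Indeed, the first condition can be met by the additive form of Hilbert's Theorem 90. It implies $y-\psi(y)\in\bB$, and by Lemma \ref{psi} the second condition holds after adding an element of $\bB$ to $y$. Note that $\binom{\partial_i}{l}y\in\bB$ for $l\ge1$.

For $\gamma\in\Gamma'$ with a lift $g\in\Pi'$, put $b_\gamma\coloneqq g(y)-y-\eta(g)$. This does not depend on $g$, and it is a cocycle $\Gamma'\to\bB$. We have
\begin{equation}\label{psirel}
(1-\psi)b_\gamma=(\gamma-1)(y-\psi y).
\end{equation}
By Lemma \ref{psi}, $b_\gamma\in\bB_N$ for all $N>N_0$.

Fix $i$, and write $\gamma_m$, $z_m$, $b_m$ for $\gamma_{i,m}$, $z_{i,m}$, $b_{\gamma_{i,m}}$. Up to a unit, $z_m$ is $Q_1\cdots Q_m$. Fix $n_0\ge m_0$ such that $N(n_0)>N_0$ and Lemma \ref{constants} holds for all $n\ge n_0$.

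Let $m\ge n\ge n_0$. By Lemma \ref{estimates}(c), $\gamma_m$ acts trivially on $R_n$. The cocycle relations
\begin{equation}\label{cocycle}
b_{m+1}=(1+\gamma_m+\dots+\gamma_m^{p-1})b_m,\qquad(\gamma-1)b_m=(\gamma_m-1)b_\gamma
\end{equation}
show that the image $\Theta_{i,n}$ of $p^{-m}b_m$ in $R_n$ is independent of $m$ and lies in $C_n$. By \eqref{psirel} we have $\Theta_{i,n}=\psi(\Theta_{i,n+1})$. Since $\varphi:C_n\to C_{n+1}$ is bijective, this gives $\Theta_{i,n+1}=\varphi(\Theta_{i,n})$. We obtain a $\zp$-linear map
\[\Theta_i\coloneqq\Theta_{i,n_0}:\mathcal Y\to C^{(i)}\coloneqq C_{n_0},\qquad\dim_{\qp}C^{(i)}\le[L_i:\qp].\]

\begin{prop}\label{divide}
If $\Theta_i(\eta,y)=0$, then $\partial_iy\in\bB^\dagger$.
\end{prop}

\begin{proof}
Take $N=N(n_0)$ and $m\ge n_0$. In $\bB_N$, the element $Q_n$ is a unit for $n<n_0$, and it divides $b_m$ for $n_0\le n\le m$. The $Q_n$ are pairwise comaximal, because the ideal generated by two of them contains $p$, and each is a unit modulo $p$. Hence $b_m/z_m\in\bB_N$.

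We have $w_N(z_m)\to\infty$, so for $m$ large $\gamma_m-1$ raises $w_N$ by at least $N$. By \eqref{cocycle}, $w_N(b_{m+1})\ge w_N(b_m)+N$ for such $m$. On the other hand, the linear term of $z_m$ shows that $w_N(z_m)\le mN+\lambda^i$. So there is a constant $C$ with $w_N(b_m/z_m)\ge-C$ for all $m\ge n_0$.

It remains to see that $b_m/z_m\to\partial_iy$ in $\bB$. Fix $n$, and apply Lemma \ref{estimates} to the open subgroup $\ker(\eta\bmod p^n)$ of $\Pi'$, with associated ring $\bB'$. Choose $y'\in\bB'^\dagger$ with $y'\equiv y\bmod p^n$. For $m$ large we get
\[b_m/z_m\equiv(\gamma_my'-y')/z_m=\partial_iy'+\sum_{l\ge2}\binom{\partial_i}{l}(y')\,z_m^{l-1}\mod p^n,\]
and the sum tends to $0$. Therefore $w_N(\partial_iy)\ge-C$.
\end{proof}

The next lemma is an analogue of Tate's estimate for traces \cite[\S3]{Tat}.

\begin{lem}\label{traces}
Let $\cK_0$ be a finite separable extension of the completed fraction field of $F$. Let $\bigcup_n\cK_n$ be a $\zp$-extension of $\cK_0$ whose Galois group equals its inertia group, with $[\cK_n:\cK_0]=p^n$. There is $c>0$ such that $v(\Tr_{\cK_n/\cK_0}x)\ge v(x)+nc$ for all $n$ and all $x\in\cK_n$.
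\end{lem}

\begin{proof}
Let $\sigma$ be a topological generator, and put $c_n\coloneqq\inf_{x\in\cK_n^{\times}}v(\sigma x/x-1)$ for $n\ge1$. Each term is positive, because an inertia group which is pro-$p$ is wild. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, the field $\F_p(X_0,\dots,X_{d-1})$ with a monomial valuation is defectless. Hence $\cK_n$ has an orthogonal basis over $\cK_0$. The infimum is attained on this basis, so $c_n>0$.

In characteristic $p$ we have $\sigma^{p^n}-1=(\sigma-1)^{p^n}$. This operator therefore raises valuations on $\cK_{n+1}$ by at least $p^nc_{n+1}$. Let $n\ge1$, and choose $x\in\cK_{n+1}$ such that $\sigma x/x=1+u$ with $v(u)=c_{n+1}$. The conjugates of $u$ over $\cK_n$ differ from $u$ by elements of valuation at least $(p^n+1)c_{n+1}>pc_{n+1}$. So the norm of $1+u$ to $\cK_n$ is $1+u^p$ up to terms of larger valuation. This norm is $\sigma(x')/x'$, where $x'$ is the norm of $x$. Hence $c_n\le pc_{n+1}$, and $p^nc_{n+1}\ge c_1$ for all $n\ge0$.

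Finally $\Tr_{\cK_{n+1}/\cK_n}=(\sigma^{p^n}-1)^{p-1}$ raises valuations by at least $(p-1)c_1$.
\end{proof}

\begin{prop}\label{crew}
If $\partial_iy\in\bB^\dagger$ for all $i$, then $\eta\in H^1_{\nr}+\sum_i\qp\log\varepsilon_i$.
\end{prop}

\begin{proof}
Let $B_n\subset\widetilde F$ be the cover of $B$ cut out by $\eta|_{\cH}$ modulo $p^n$, and put $B_\eta\coloneqq\bigcup_nB_n$. On $B_n$, let $v_{\mathrm{sp}}$ be the minimum of the extensions of $v$. By the trace pairing, it defines the topology of $B_n$ as a finite $F$-module. Fix an integer $\kappa'>\kappa$.

\emph{Step 1: for all $x\in B_\eta$ and all $i,l$, we have}
\begin{equation}\label{cauchy}
v_{\mathrm{sp}}\Big(\binom{\partial_i}{l}x\Big)\ge v_{\mathrm{sp}}(x)-\kappa'l.
\end{equation}
Fix $n$, let $\bB'$ be the lift of $B_n$, and choose $y'\in\bB'$ with $y'\equiv y\bmod p^n$. Say that a series $\sum a_lz^l\in\bB'\pow z$ \emph{converges modulo $p^j$} if $a_lX_0^{\kappa'l}\to0$ in $\bB'/p^j$. Such series form a ring. This ring is stable under $\varphi$, because $\varphi(z)^l$ is divisible by $z^{p(l-j)}$ modulo $p^j$. So the operator $\delta(x)\coloneqq(\varphi(x)-x^p)/p$ sends series converging modulo $p^j$ to series converging modulo $p^{j-1}$.

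Choose $N$ with $\partial_iy\in\bB_N$. For $l\ge1$ we have
\[l\binom{\partial_i}{l}y=\binom{\partial_i-1}{l-1}\partial_iy=\sum_{l'<l}(-1)^{l-1-l'}\binom{\partial_i}{l'}\partial_iy.\]
By Lemma \ref{estimates}(b), $w_N\big(\binom{\partial_i}{l}y\big)\ge w_N(\partial_iy)-\kappa l-Nv_p(l)$. Hence $\tau_i(y')$ converges modulo $p^n$. Since $\tau_i$ commutes with $\delta$, the series $\tau_i(\delta^jy')$ converges modulo $p$ for $j<n$.

The reductions of these $\delta^jy'$ generate $B_n$ over $B$. Indeed, a geometric point $B_n\to\Omega$ lifts to a $\varphi$-equivariant map $\bB'\to W(\Omega)$. At distinct points of one fibre over $B$, the images of $y'$ are distinct modulo $p^n$. A Witt vector $a$ is determined modulo $p^n$ by the residues of the $\delta^ja$, $j<n$. So the $\delta^jy'$ separate the points of every geometric fibre of the finite \'etale algebra $B_n$.

It follows that $\tau_i(x)$ converges for all $x\in B_n$. As $B_n$ is finite over $F$, we get \eqref{cauchy} on $B_n$ up to an additive constant. Applying this to $x^{p^j}$ and letting $j\to\infty$ removes the constant.

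\emph{Step 2: $\eta$ vanishes on $I\cap\cH$ for every inertia group $I$.}
On $B_\eta$ we have $\psi(x)^p=\prod_i(1-\partial_i^{p-1})(x)$. So \eqref{cauchy} gives $v_{\mathrm{sp}}(\psi x)\ge v_{\mathrm{sp}}(x)/p-d\kappa'$. For $n\ge n'$, choose $x\in B_n$ with trace $1$ in $B_{n'}$. For $m$ large, $\psi^m(x)$ has trace $1$ and satisfies $v_{\mathrm{sp}}(\psi^mx)\ge-3d\kappa'$. This bound does not depend on $n$.

Suppose that $\eta(I\cap\cH)\ne0$. This subgroup of $\zp$ is then open, so it is the Galois group of $B_\eta$ over some $B_{n'}$. The completions of the fraction fields of the $B_n$, $n\ge n'$, at the valuation defining $I$ form a tower as in Lemma \ref{traces}. That lemma contradicts the bound above.

\emph{Step 3: conclusion.}
By Step 2 and Lemma \ref{inertia}, the restriction of $\eta$ to $I\cap\Pi'$ factors through an open subgroup of $\Gamma'$. So it equals $\sum_ia_i\log\varepsilon_i$ for unique $a_i\in\qp$. We must show that $a_i$ does not depend on $I$.

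Fix $m\ge m_0$ with $p^m>\kappa'$. By \eqref{cauchy}, evaluating $\tau_i$ at $z=z_{i,m}$ gives an extension of $\gamma_{i,m}$ from $B$ to $B_\eta$. It is induced by some $g_i\in\Pi'$, and it satisfies $v_{\mathrm{sp}}(g_ix-x)\ge v_{\mathrm{sp}}(x)+1$. This inequality extends to the completion of the fraction field of $B_n$ for $v_{\mathrm{sp}}$, which is the product of its completions at the extensions of $v$. So on $B_\eta$ the element $g_i$ fixes every extension of $v$ and acts trivially on its residue field.

Choose $g\in I\cap\Pi'$ lifting a power $\gamma_{i,m}^{p^j}$. Then $g^{-1}g_i^{p^j}$ lies in $\cH$ and acts on $B_\eta$ through an inertia group. By Step 2, $\eta(g)=p^j\eta(g_i)$. Hence $a_i=p^{-m}\eta(g_i)$, which does not depend on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sen}]
Consider $\Theta=(\Theta_i):\mathcal Y[1/p]\to\bigoplus_iC^{(i)}$. For the pair $(\log\varepsilon_j,0)$ we have $b_\gamma=-\log\gamma_j$. So $\Theta_i(\log\varepsilon_j,0)$ is $-1$ if $i=j$, and $0$ otherwise. By Propositions \ref{divide} and \ref{crew}, the surjection $\mathcal Y[1/p]\to H^1$ therefore sends $\Theta^{-1}(\qp^d)$ into $H^1_{\nr}+\sum_i\qp\log\varepsilon_i$. Hence
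\[\dim H^1/H^1_{\nr}\le d+\sum_i(\dim C^{(i)}-1)\le\sum_i[L_i:\qp],\]
which is \eqref{bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

(a) Put $V\coloneqq V(M)[1/p]$. Let $\Pi'$ be the kernel of the action on $V$, and let $G\coloneqq\Pi/\Pi'$. By Theorem \ref{katz},
\[\Ext^1(\Amv,M)[1/p]=H^1(\Pi,V)=(H^1\otimes_{\qp}V)^G.\]
A class vanishes on $I$ if and only if it vanishes on all the conjugates of $I\cap\Pi'$. So $h(M)$ is the dimension of $((H^1/H^1_{\nr})\otimes V)^G$. The isomorphism of Theorem \ref{sen} is $G$-equivariant. By the normal basis theorem, $\Hom(\mathcal O_{L_i}^{\times},\qp)\cong\qp[\gal(L_i/K)]^d$. Hence $h(M)=d\sum_i\dim V^{\ker(\pr_i)}$, where $\pr_i:\Pi\to G_K$. Finally $V(M^{(i)})=V(M)^{\ker(\pr_i)}$.

(b) By (a), the elementary objects are exactly the $D^{(i)}(\rho)$, where $\rho$ is a lattice in an irreducible $E$-representation of $G_K$ with finite image. If $M$ satisfies the condition, then $\ker(\Pi\to\cG)$ acts trivially on each $V(M)/p^n$. So $M$ is in the essential image of $D$.

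Conversely, a finite representation of $\cG$ factors through the image of $\cG$ in $\gal(L/K)^d$, for some finite Galois extension $L/K$. It is thus a quotient of a direct sum of copies of $\OEE[\gal(L/K)]^{\boxtimes d}$. The module $\OEE[\gal(L/K)]$ embeds in a direct sum of lattices in irreducible representations. This gives the condition.

(c) Define the $L_i$ using $\Pi'=\Pi_n$. Each $L_i/K$ has residue degree $u_n$. Let $e_i$ be its ramification index. By (a), $h(M_n)=du_n\sum_ie_i$. The subgroup $\cG\cap\prod_iG_{L_i}$ has index $u_n\prod_ie_i$ in $\cG$ and contains the image of $\Pi_n$. By Proposition \ref{surj},
\[u_n\sum_ie_i\le u_n\Big(\prod_ie_i+d-1\Big)\le[\Pi:\Pi_n]+(d-1)u_n.\]
The first inequality is an equality exactly when at most one $e_i$ exceeds $1$. So both are equalities exactly when $[L_i:K]=[\Pi:\Pi_n]$ for some $i$, that is, when $\ker(\pr_i)\subset\Pi_n$ for some $i$. The groups $\Pi_n$ decrease and there are finitely many $i$. Hence this holds for all $n$ if and only if some $\ker(\pr_i)$ acts trivially on $V(M)$, which means that $M$ is in the essential image of $D^{(i)}$. \qed

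\begin{thebibliography}{BHHMS}
\bibitem[Ber02]{Ber} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).
\bibitem[BHHMS]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Multivariable $(\varphi,\OK^{\times})$-modules and local-global compatibility}, arXiv:2211.00438.
\bibitem[CC99]{CC} F.~Cherbonnier, P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999).
\bibitem[CKZ21]{CKZ} A.~Carter, K.~S.~Kedlaya, G.~Z\'abr\'adi, \emph{Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules}, Doc. Math. 26 (2021).
\bibitem[Cre87]{Cre} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations}, Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem[Du25]{Du25} C.~Du, \emph{Multivariable $(\varphi_q,\OK^{\times})$-modules associated to $p$-adic representations of $\gal(\overline K/K)$}, arXiv:2501.13580.
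\bibitem[Du26]{Du26} C.~Du, \emph{The overconvergence of multivariable $(\varphi_q,\OK^{\times})$-modules at the perfectoid level}, arXiv:2603.01704.
\bibitem[Far20]{Far} L.~Fargues, \emph{Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[FF18]{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem[Fon90]{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[FS21]{FS} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[Kat73]{Kat} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973.
\bibitem[Kuh10]{Kuh} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).
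\bibitem[L\"ut77]{Lut} W.~L\"utkebohmert, \emph{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math. Z. 152 (1977).
\bibitem[Mar24]{Mar} N.~Marquis, \emph{\'Equivalences de Fontaine multivariables Lubin--Tate et plectiques pour un corps local $p$-adique}, arXiv:2410.09475.
\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, 2nd edition, Springer, 2008.
\bibitem[Sch17]{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[Sen73]{Sen} S.~Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973).
\bibitem[Tat67]{Tat} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields, Springer, 1967.
\bibitem[Wan24]{Wan} Y.~Wang, \emph{Lubin--Tate and multivariable $(\varphi,\OK^{\times})$-modules in dimension $2$}, arXiv:2404.00396.
\bibitem[Win83]{Win} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).
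\bibitem[Z\'ab18]{Zab} G.~Z\'abr\'adi, \emph{Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups}, Math. Res. Lett. 25 (2018).
\end{thebibliography}

\end{document}
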